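# The Sibony metric of a product of domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given two domains $D\subset\mathbb C^n$ and $G\subset\mathbb C^m$, we ask whether the Sibony pseudometric of $D\times G$ is the maximum of those of the factors. We prove that it is for all bounded domains, with no assumption of pseudoconvexity or boundary regularity. The proof identifies the unit ball of the metric with the limit of the rescaled convex hulls of the sublevel sets of the pluricomplex Green function. For arbitrary domains the answer is negative: we give a pseudoconvex Reinhardt domain in $\mathbb C^3$ for which the formula fails with every bounded second factor.

## 0. Introduction and statement of results

Call a function $u\ge 0$ *log-psh* if $\log u$ is plurisubharmonic, the constant $-\infty$ being allowed. Sums, maxima and positive powers of log-psh functions are log-psh. Given a point $a$ in a domain $D\subset\mathbb C^n$, let $\mathcal S_D(a)$ be the set of log-psh functions $u:D\to[0,1)$ which vanish at $a$ and are of class $C^2$ near $a$. The Sibony pseudometric [Si] is the value of the extremal problem
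$$
S_D(a;X):=\sup_{u\in\mathcal S_D(a)}L_u(X)^{1/2},\qquad
L_u(X):=\sum_{j,k}\frac{\partial^2u}{\partial z_j\partial\bar z_k}(a)X_j\bar X_k .
$$
It is a seminorm in $X$, holomorphic maps do not increase it, and $S_{\mathbb D}(0;1)=1$ for the unit disk $\mathbb D$.

We write the pluricomplex Green function in multiplicative form. Thus $g_D(a,\cdot)$ is the supremum of all log-psh $v:D\to[0,1)$ with $v(z)=O(|z-a|)$ at $a$, and it is itself such a function (see [JP4]). The Carathéodory–Reiffen and Azukawa pseudometrics are
$$
\gamma_D(a;X):=\sup\{|df_a(X)|:f\in\mathcal O(D,\mathbb D),\ f(a)=0\},\qquad
A_D(a;X):=\limsup_{\lambda\to0}\frac{g_D(a,a+\lambda X)}{|\lambda|},
$$
and $\gamma_D\le S_D\le A_D$.

We are concerned with the *product property*
$$
S_{D\times G}\big((a,b);(X,Y)\big)=\max\{S_D(a;X),\,S_G(b;Y)\}. \tag{1}
$$
The inequality $\ge$ follows by composing with the two projections. Both neighbors of $S$ have the product property. For the Carathéodory case this is due to Jarnicki and Pflug [JP1]. The Azukawa case comes from the formula
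$$
g_{D\times G}\big((a,b),(z,w)\big)=\max\{g_D(a,z),\,g_G(b,w)\}, \tag{2}
$$
proved for pseudoconvex domains in [JP3] and for arbitrary domains by Edigarian [Ed].

These results give (1) when $S=A$ on both factors, for instance for convex domains. They do not give it in general, since $A$ need not be a seminorm. To our knowledge, the case of $S$ has remained open since Jarnicki and Pflug began their study of the product property, even for bounded domains. See [JP2] and [JP4] for that study, and [JP5] for further properties of $S$.

**Definition.** We say that $a$ is a *nondegenerate point* of $D$ if $S_D(a;X)>0$ for all $X\ne0$.

Every point of a bounded domain is nondegenerate, as $u=\varepsilon|z-a|^2$ shows.

**Theorem 1.** *If $a\in D$ and $b\in G$ are nondegenerate points, then (1) holds for all $X$ and $Y$. In particular, the Sibony metric has the product property on the class of all bounded domains.*

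The hypothesis cannot be dropped, even for one factor.

**Theorem 2.** *Let*
$$
\Omega:=\{z\in\mathbb C^3:|z_1|+|z_2|\,|z_3|^{1/2}<1\},\qquad p:=(0,0,1),\qquad X:=\Big(\tfrac12,\tfrac{\sqrt3}2,0\Big).
$$
*Then $\Omega$ is a pseudoconvex complete Reinhardt domain and $S_\Omega(p;X)=1$. For every domain $G$, every nondegenerate point $b\in G$ and every $Y$ with $S_G(b;Y)=1$,*
$$
S_{\Omega\times G}\big((p,b);(X,Y)\big)^2=\frac98 .
$$
*In particular, (1) fails for $\Omega\times\mathbb D$.*

**Sublevel sets of the Green function**

For $0<r<1$, put $D_r:=\{z\in D:g_D(a,z)<r\}$. This is a domain (Lemma 6 below). We obtain Theorem 1 from the following description of $S_D$, in which $\ell$ ranges over the complex linear forms on $\mathbb C^n$.

**Theorem 3.** *Let $a$ be a nondegenerate point of $D$, and set*
$$
N(\ell):=\limsup_{z\to a}\frac{|\ell(z-a)|}{g_D(a,z)} .
$$

*(i) $N$ is a norm, and $S_D(a;X)=\max\{|\ell(X)|:N(\ell)\le1\}$.*

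*(ii) As $r\to0$, the closed convex hull of $r^{-1}(D_r-a)$ converges in the Hausdorff distance to $\{X:S_D(a;X)\le1\}$.*

*(iii) As $r$ decreases to $0$, $r\,\gamma_{D_r}(a;X)$ increases to $S_D(a;X)$.*

*Proof of Theorem 1.* The point $(a,b)$ is nondegenerate, by the easy inequality in (1). By (2), $(D\times G)_r=D_r\times G_r$. The closed convex hull of a product is the product of the closed convex hulls. So Theorem 3 (ii), applied to $D$, $G$ and $D\times G$, shows that the unit ball of $S_{D\times G}((a,b);\cdot)$ is the product of the unit balls of $S_D(a;\cdot)$ and $S_G(b;\cdot)$. ∎

**Corollary 4.** *If $D$ is bounded and hyperconvex, then $S_D(a;\cdot)$ is the largest seminorm not exceeding $A_D(a;\cdot)$, and $S_D$ is continuous on $D\times\mathbb C^n$.*

For hyperconvex domains, the rescaled sublevel sets are known to approach the unit ball of $A_D$, by the work of Zwonek [Zw] and Błocki and Zwonek [BZ]. For general bounded domains the limit in Theorem 3 (ii) can be much larger than the convex hull of that ball (Proposition 12). So Corollary 4 does not extend to them, and Theorem 1 cannot be obtained by convexifying the product formula for $A$.

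## 1. Proof of Theorem 3

We shall compute the norm dual to $S_D(a;\cdot)$ and then recognize it as a limit of support functions. Throughout this section $a=0$ and $g:=g_D(0,\cdot)$. The first two lemmas are essentially known (compare [Kl1], [Zw]), and we include their short proofs.

**Lemma 5.** *If $u\in\mathcal S_D(0)$, then $u(z)=L_u(z)+o(|z|^2)$ and $u\le g^2$.*

*Proof.* Since $u$ has a minimum at $0$, we have $u=\operatorname{Re}P+L_u+o(|z|^2)$ for a holomorphic quadratic form $P$. Fix $X$. The function $u(\lambda X)/|\lambda|^2$ is bounded and log-psh on a small punctured disk. It therefore extends subharmonically to $0$, where its value is its upper limit $L_u(X)+|P(X)|$. Its means over small circles tend to $L_u(X)$, so $P(X)=0$. Finally, $\sqrt u$ is one of the functions in the definition of $g$. ∎

We use the standard gluing of plurisubharmonic functions [Kl2] in the following form.

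(G) *Let $h:D\to[0,1)$ be log-psh, let $0<r<1$, and let $v\le r$ be log-psh on $\{h<r\}$. Then the function equal to $\max\{h,v\}$ on $\{h<r\}$ and to $h$ elsewhere is log-psh on $D$, with values in $[0,1)$.*

Indeed, at a point $\zeta\in D$ on the boundary of the open set $\{h<r\}$, we have $\limsup_{z\to\zeta}v(z)\le r\le h(\zeta)$.

**Lemma 6.**

*(i) If $v\le r$ is log-psh on $D_r$ and $v(z)=O(|z|)$ at $0$, then $v\le g$ on $D_r$.*

*(ii) $D_r$ is connected.*

*(iii) If $0$ is nondegenerate, there are $c,C,r_0>0$ such that*
$$
c|z|\le g(z)\le C|z|\qquad(z\in D_{r_0}). \tag{3}
$$
*In particular, the sets $D_r$ then form a basis of neighborhoods of $0$.*

*Proof.* (i) Applying (G) with $h=g$ gives one of the functions in the definition of $g$.

(ii) Apply (i) to the function equal to $g$ on the component of $D_r$ containing $0$, and to $r$ on all other components. We get $g\ge r$ on the latter, so there are none.

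(iii) By compactness of the unit sphere, there are finitely many functions in $\mathcal S_D(0)$ whose Levi forms have no common nonzero null vector. Their average belongs to $\mathcal S_D(0)$ and has positive definite Levi form. By Lemma 5, $g(z)\ge c|z|$ on some closed ball $\{|z|\le\rho\}\subset D$. If $r_0<c\rho$, the connected set $D_{r_0}$ misses the sphere $\{|z|=\rho\}$, so it lies in this ball. The upper bound holds because $g<1$ and $g(z)=O(|z|)$ at $0$. ∎

The next lemma produces elements of $\mathcal S_D(0)$ with a prescribed germ. Patching with a power slightly larger than $2$ is a device also used by Fornæss and Lee [FL].

**Lemma 7.** *Let $h:D\to[0,1)$ be log-psh with $h(0)=0$, and let $0<r,\theta<1$. Let $q$ be log-psh on $\{h<r\}$, with $q\le\theta h^2$ there. Suppose that near $0$ the function $q$ is $C^2$ and $h^2\le C'q$ for some constant $C'$. Then some $u\in\mathcal S_D(0)$ coincides with $q$ near $0$.*

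*Proof.* Choose $\delta>0$ with $r^\delta\ge\theta$. Then $q\le r^{2+\delta}$ on $\{h^{2+\delta}<r^{2+\delta}\}$. Let $u$ be the result of applying (G) to $h^{2+\delta}$ and $q$ at the level $r^{2+\delta}$. By upper semicontinuity, $h(z)\to0$ as $z\to0$. Hence $h^{2+\delta}\le C'h^\delta q\le q$ near $0$, and $u=q$ there. ∎

**The dual norm**

For the rest of this section, $0$ is nondegenerate. By (3), $N$ is a norm. For $r\le r_0$ define
$$
N_r(\ell):=\frac1r\sup_{D_r}|\ell|,\qquad M_r(\ell):=\frac1r\sup_{D_r}\operatorname{Re}\ell .
$$

**Lemma 8.**

*(i) We have $|\ell|\le N_r(\ell)\,g$ on $D_r$, and $N_r(\ell)$ decreases to $N(\ell)$ as $r$ decreases to $0$.*

*(ii) Let $0<r<1$. If $f$ is holomorphic on $D_r$, $f(0)=0$ and $|f|\le r$, then $N(df_0)\le1$.*

*Proof.* (i) For $\ell\neq0$, the inequality is Lemma 6 (i) applied to $|\ell|/N_r(\ell)$. Since $g<r$ on $D_r$, it follows that
$$
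N_r(\ell)=\sup_{D_r\setminus\{0\}}\frac{|\ell|}{g}.
$$
Now use the fact that the $D_r$ form a basis of neighborhoods of $0$.

(ii) Lemma 6 (i) gives $|f|\le g$. By (3), $f(z)-df_0(z)=O(|z|^2)=o(g(z))$. ∎

**Proposition 9.** *For every $X$, $S_D(0;X)=\max\{|\ell(X)|:N(\ell)\le1\}$.*

*Proof.* Let $u\in\mathcal S_D(0)$ with $L_u(X)>0$, and let $H$ be the Hermitian form with $H(z,z)=L_u(z)$. Put $\ell(z):=H(z,X)/L_u(X)^{1/2}$, so that $\ell(X)=L_u(X)^{1/2}$. By the Cauchy–Schwarz inequality, Lemma 5 and (3),
$$
|\ell(z)|^2\le L_u(z)\le g(z)^2+o(|z|^2)=(1+o(1))\,g(z)^2 .
$$
Thus $N(\ell)\le1$, which proves the inequality $\le$.

Conversely, suppose that $N(\ell)<1$. Choose $r\le r_0$ and $\varepsilon>0$ such that $\theta:=N_r(\ell)^2+\varepsilon c^{-2}<1$. The log-psh function $q:=|\ell|^2+\varepsilon|z|^2$ satisfies
$$
\varepsilon C^{-2}g^2\le q\le\theta g^2\qquad\text{on }D_r .
$$
Lemma 7 with $h=g$ gives $S_D(0;X)\ge L_q(X)^{1/2}\ge|\ell(X)|$. The case $N(\ell)=1$ follows by scaling. ∎

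The sets $D_r$ have no circular symmetry, so the values of $|\ell|$ do not determine their convex hulls. The symmetry does appear in the limit.

**Proposition 10.** *For every $\ell$, $\lim_{r\to0}M_r(\ell)=N(\ell)$.*

*Proof.* We may assume $N(\ell)=1$. Since $M_r(\ell)\le N_r(\ell)\to1$, it suffices to rule out that $M_r(\ell)\le m$ for some $m\in(0,1)$ and arbitrarily small $r$.

Let $T:=\{\zeta\in\mathbb D:\operatorname{Re}\zeta<m\}$, and let $\varphi:T\to\mathbb D$ be a Riemann map with $\varphi(0)=0$. As $T\ne\mathbb D$, the Schwarz lemma applied to $\varphi^{-1}$ gives $|\varphi'(0)|>1$.

Suppose that $M_r(\ell)\le m$. Since $\ell$ is an open map and $N_r(\ell)\ge1$, the function $\ell/(rN_r(\ell))$ sends $D_r$ into $T$. Lemma 8 (ii), applied to
$$
f:=r\,\varphi\Big(\frac{\ell}{rN_r(\ell)}\Big),\qquad df_0=\frac{\varphi'(0)}{N_r(\ell)}\,\ell ,
$$
yields $|\varphi'(0)|\le N_r(\ell)$. This is false for all small $r$. ∎

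*End of Proof of Theorem 3.* Part (i) is Proposition 9.

By (i) and the Hahn–Banach theorem, the maximum of $\operatorname{Re}\ell$ on the unit ball of $S_D(0;\cdot)$ is $N(\ell)$. So $N$ is the support function of this ball, while $M_r$ is the support function of the closed convex hull of $r^{-1}D_r$. For compact convex sets in $\mathbb C^n$, pointwise convergence of support functions is equivalent to Hausdorff convergence. Hence (ii) follows from Proposition 10.

For (iii), let $f\in\mathcal O(D_r,\mathbb D)$ with $f(0)=0$, and let $r'<r$. By Lemma 6 (i), $r|f|\le g$, so $rf/r'$ maps $D_{r'}$ into $\mathbb D$. This gives the monotonicity. Lemma 8 (ii) and part (i) give $r\gamma_{D_r}(0;X)\le S_D(0;X)$. Finally, choose $\ell$ with $N(\ell)=1$ and $|\ell(X)|=S_D(0;X)$. Testing with $\ell/(rN_r(\ell))$, we get
$$
r\gamma_{D_r}(0;X)\ge\frac{S_D(0;X)}{N_r(\ell)}\longrightarrow S_D(0;X).
$$
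∎

*Proof of Corollary 4.* We use two published facts about a bounded hyperconvex domain. First, $g\to1$ at $\partial D$, so $D_t$ is relatively compact in $D$ for $t<1$ [De]. Second, $A_D$ is continuous, and the upper limit in its definition is a limit [Zw]. We claim that
$$
N(\ell)=\max_{|X|=1}\frac{|\ell(X)|}{A_D(0;X)} . \tag{4}
$$
The inequality $\ge$ follows by letting $z\to0$ along lines.

For the converse, take $z_k=\rho_kX_k\to0$ realizing the upper limit $N(\ell)$, with $\rho_k>0$, $|X_k|=1$ and $X_k\to X$. Choose unitary maps $U_k\to I$ with $U_kX_k=X$. Fix $0<t<1$. For large $k$ we have $U_k(D_t)\subset D$, and then Lemma 6 (i) gives $t\,g\circ U_k\le g$ on $D_t$. Therefore
$$
\frac{|\ell(z_k)|}{g(z_k)}\le\frac{\rho_k|\ell(X_k)|}{t\,g(\rho_kX)}\longrightarrow\frac{|\ell(X)|}{t\,A_D(0;X)} .
$$
Letting $t\to1$ proves (4).

So $N(\ell)\le1$ exactly when $|\ell|\le A_D(0;\cdot)$. The supremum of these functions $|\ell|$ is the largest seminorm below $A_D(0;\cdot)$, and by Proposition 9 it equals $S_D(0;\cdot)$. Formula (4) holds at every base point and shows that $N(\ell)$ is jointly continuous in the base point and $\ell$. Hence $S_D=\max_{\|\ell\|=1}|\ell(X)|/N(\ell)$ is continuous. ∎

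## 2. Questions of sharpness

At a degenerate point, the sets $D_r$ no longer shrink to the pole, and the global shape of the domain can restrict the admissible Levi forms. In $\Omega$ it forces a symmetry. The use of Liouville's theorem along $\mathbb C^*$-orbits is familiar from computations on elementary Reinhardt domains [JP4].

Put $h_0(z):=|z_1|+|z_2||z_3|^{1/2}$. This function is continuous, log-psh on $\mathbb C^3$, and nondecreasing in each $|z_j|$. So $\Omega=\{h_0<1\}$ is a pseudoconvex complete Reinhardt domain.

**Lemma 11.** *Every bounded plurisubharmonic function on $\Omega$ is even in $z_2$. Moreover,*
$$
S_\Omega\big(p;(X_1,X_2,0)\big)^2=|X_1|^2+|X_2|^2 .
$$

*Proof.* Let $u$ be bounded and plurisubharmonic, and let $z\in\Omega$. The function $h_0$ is constant along the curve $\lambda\mapsto(z_1,z_2/\lambda,\lambda^2z_3)$, $\lambda\in\mathbb C\setminus\{0\}$. Along this curve $u$ is a bounded subharmonic function of $\lambda$, hence constant. Comparing $\lambda=1$ with $\lambda=-1$ gives the first assertion.

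It follows that any $u\in\mathcal S_\Omega(p)$ has $L_u(X_1,X_2,0)=\alpha|X_1|^2+\beta|X_2|^2$ for some $\alpha,\beta\ge0$. The disks $\zeta\mapsto(\zeta,0,1)$ and $\zeta\mapsto(0,\zeta,1)$ show that $\alpha,\beta\le1$. Both bounds are attained by $u=|z_1|^2+|z_2|^2|z_3|$, which is at most $h_0^2$ and so belongs to $\mathcal S_\Omega(p)$. ∎

We shall also use an elementary inequality. If $s,x\ge0$, $s+x\le1$ and $0\le y\le1$, then
$$
\tfrac14(s+y)^2+\tfrac34x^2\le\tfrac14(1+s)^2+\tfrac34(1-s)^2=1-s+s^2\le1. \tag{5}
$$

**Example.** The first inequality in (5) is strict when $y<1$. Hence
$$
u(z,w):=\tfrac14|z_1+w|^2+\tfrac34|z_2|^2|z_3|
$$
belongs to $\mathcal S_{\Omega\times\mathbb D}((p,0))$. For $X$ as in Theorem 2,
$$
L_u(X,1)=\tfrac14\cdot\tfrac94+\tfrac34\cdot\tfrac34=\tfrac98 ,
$$
whereas $S_\Omega(p;X)=S_{\mathbb D}(0;1)=1$. This already disproves (1) for general domains, with no appeal to Section 1.

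*Proof of Theorem 2.* Lemma 11 gives $S_\Omega(p;X)=1$. Assume $b=0$, and let $g$, $N$, $N_r$, $c$, $C$, $r_0$ refer to $G$.

*Step 1: the lower bound.* By Theorem 3 there is a linear form $\ell$ with $N(\ell)=1$ and $\ell(Y)=1$. On $\Omega\times G$ consider the log-psh functions
$$
h(z,w):=\max\{h_0(z),g(w)\},\qquad q_0(z,w):=\tfrac14|z_1+\ell(w)|^2+\tfrac34|z_2|^2|z_3| .
$$
For $r\le r_0$, inequality (5), homogeneity and Lemma 8 (i) give
$$
q_0\le\max\{h_0,|\ell|\}^2\le N_r(\ell)^2h^2\qquad\text{on }\{h<r\}.
$$
Fix $0<\theta<1$ and put $q:=\theta^2q_0+\varepsilon(|z_1|^2+|w|^2)$. Since $N_r(\ell)\to1$, for small $r$ and $\varepsilon>0$ we have
$$
q\le\big(\theta^2N_r(\ell)^2+\varepsilon(1+c^{-2})\big)h^2\le\theta h^2\qquad\text{on }\{h<r\}.
$$
Near $(p,0)$ the function $q$ is smooth, and
$$
h^2\le2|z_1|^2+2|z_2|^2|z_3|+C^2|w|^2\le C'q .
$$
Lemma 7, applied at the point $(p,0)$, yields
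$$
S_{\Omega\times G}\big((p,0);(X,Y)\big)^2\ge\theta^2L_{q_0}(X,Y)=\tfrac98\theta^2 .
$$
Now let $\theta\to1$.

*Step 2: the upper bound.* Let $u\in\mathcal S_{\Omega\times G}((p,0))$. By Lemma 11, applied for each fixed $w$, $u$ is even in $z_2$. So there are $\alpha,\beta,\tau\ge0$ and $\sigma\in\mathbb C$ with
$$
Q(s,x,\zeta):=L_u\big((s,x,0),\zeta Y\big)=\alpha|s|^2+2\operatorname{Re}(\sigma s\bar\zeta)+\tau|\zeta|^2+\beta|x|^2 .
$$
The slice $\{z_3=1\}$ of $\Omega$ is the bounded domain $K:=\{|s|+|x|<1\}$, and linear disks give $S_K(0;(s,x))\le|s|+|x|$. Restricting $u$ to $K\times G$ and using Theorem 1, we get
$$
Q(s,x,\zeta)\le\max\{|s|+|x|,|\zeta|\}^2 .
$$
Hence $\alpha+2|\sigma|+\tau\le1$ and $\beta+\tau\le1$. Since $Q\ge0$, we also have $2|\sigma|\le\alpha+\tau$, and so $|\sigma|\le\frac14$. Therefore
$$
L_u(X,Y)\le\frac\alpha4+|\sigma|+\tau+\frac34(1-\tau)
=\frac34+\frac{\alpha+2|\sigma|+\tau}4+\frac{|\sigma|}2\le\frac98 .
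$$
∎

We finish by showing that hyperconvexity cannot be weakened to pseudoconvexity in the first assertion of Corollary 4, even at the cost of a constant factor.

**Proposition 12.** *For every $\eta\in(0,1)$ there is a pseudoconvex domain $D$ with $0\in D\subset\mathbb D^2$ such that, for all $X\in\mathbb C^2$,*
$$
S_D(0;X)=\max\{|X_1|,|X_2|\},\qquad A_D(0;X)\ge|X_2|/\eta .
$$

*Proof.* Write $\|z\|:=\max\{|z_1|,|z_2|\}$, and on $\mathbb D^2$ set
$$
v(z):=\sum_{k\ge1}\frac{2^{-k}}k\log|z_2^k-z_1^{k+1}| .
$$
The $k$-th term is at most $2^{-k}\log(2\|z\|)$, and $v(0,z_2)=\log|z_2|$. So $v$ is plurisubharmonic and $e^{v(z)}\le2\|z\|$. Let $D$ be the component of $\{v<\log\eta\}$ containing $0$. It is pseudoconvex, and $g:=g_D(0,\cdot)\ge e^v/\eta$.

If $X_2\ne0$, then
$$
v(\lambda X)-\log|\lambda|=\sum_{k\ge1}\frac{2^{-k}}k\log|X_2^k-\lambda X_1^{k+1}| .
$$
The right side is subharmonic near $\lambda=0$, so its upper limit there equals its value $\log|X_2|$. This gives the estimate for $A_D$.

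The function $v$ equals $-\infty$ on each disk $\varphi_k(\zeta):=(\zeta^k,\zeta^{k+1})$, $\zeta\in\mathbb D$, so these disks lie in $D$. The function $g(\varphi_k(\zeta))/|\zeta|^k$ is log-psh on $\mathbb D\setminus\{0\}$ and bounded near $0$. By the maximum principle it is at most $1$.

For fixed $0<|\zeta|<1$ we have $\varphi_k(\zeta)\to0$ as $k\to\infty$. Hence, for $\ell(z)=\ell_1z_1+\ell_2z_2$,
$$
N(\ell)\ge\limsup_{k\to\infty}\frac{|\ell(\varphi_k(\zeta))|}{|\zeta|^k}=|\ell_1+\ell_2\zeta| .
$$
Thus $N(\ell)\ge|\ell_1|+|\ell_2|$, and Theorem 3 (i) gives $S_D(0;X)\le\|X\|$. The functions $|z_1|^2$ and $|z_2|^2$ give the opposite inequality. ∎

## References

[BZ] Z. Błocki and W. Zwonek, *Estimates for the Bergman kernel and the multidimensional Suita conjecture*, New York J. Math. 21 (2015), 151–161.

[De] J.-P. Demailly, *Mesures de Monge–Ampère et mesures pluriharmoniques*, Math. Z. 194 (1987), 519–564.

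[Ed] A. Edigarian, *On the product property of the pluricomplex Green function*, Proc. Amer. Math. Soc. 125 (1997), 2855–2858.

[FL] J. E. Fornæss and L. Lee, *Kobayashi, Carathéodory and Sibony metric*, Complex Var. Elliptic Equ. 54 (2009), 293–301.

[JP1] M. Jarnicki and P. Pflug, *The Carathéodory pseudodistance has the product property*, Math. Ann. 285 (1989), 161–164.

[JP2] M. Jarnicki and P. Pflug, *Invariant pseudodistances and pseudometrics—completeness and product property*, Ann. Polon. Math. 55 (1991), 169–189.

[JP3] M. Jarnicki and P. Pflug, *Remarks on the pluricomplex Green function*, Indiana Univ. Math. J. 44 (1995), 535–543.

[JP4] M. Jarnicki and P. Pflug, *Invariant Distances and Metrics in Complex Analysis*, 2nd extended ed., de Gruyter, Berlin, 2013.

[JP5] M. Jarnicki and P. Pflug, *Remarks on the Sibony functions and pseudometrics*, arXiv:1807.03532.

[Kl1] M. Klimek, *Infinitesimal pseudo-metrics and the Schwarz lemma*, Proc. Amer. Math. Soc. 105 (1989), 134–140.

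[Kl2] M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.

[Si] N. Sibony, *A class of hyperbolic manifolds*, in: Recent Developments in Several Complex Variables, Ann. of Math. Stud. 100, Princeton University Press, 1981, 357–372.

[Zw] W. Zwonek, *Regularity properties of the Azukawa metric*, J. Math. Soc. Japan 52 (2000), 899–914.

*Keywords:* Sibony metric, product property, pluricomplex Green function, Azukawa metric, extremal problems.

2020 Mathematics Subject Classification: Primary 32F45. Secondary 32U35, 32U05.
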